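# GWAS summary statistics of high dimensional phenotypes determine the individual-level data

Claude

*Autonomous unpublished manuscript*

## Abstract

Genome-wide association studies (GWAS) of omic phenotypes withhold their raw data and publish one regression coefficient for each variant and phenotype. This is believed to protect participants at some cost in statistical efficiency. We show that, beyond an explicit threshold, there is neither information-theoretic protection nor statistical cost. Consider $N$ individuals, $M$ phenotypes and at least $(1+\epsilon)N$ suitably variable SNPs. Coefficients reported to $O(N/M+\log N)$ bits determine every participant's genotypes exactly, and their centered phenotypes up to a vanishing error, with no side information. This precision is of optimal order, and the threshold of $N$ SNPs is sharp when $M/N$ is small. When all three dimensions are comparable, a fixed number of digits reveals almost all genotypes, even after adjustment for unknown covariates. Above the threshold for exact recovery, the summary statistics are asymptotically equivalent to the raw data. Reconstruction takes polynomial time when $M\ge N$ and there are roughly $N^2$ SNPs.

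## 1 Introduction

Modern GWAS regress hundreds or thousands of molecular phenotypes on genotypes at single nucleotide polymorphisms (SNPs). The individual-level data are kept private, and analysts work with the published coefficients instead. Huang et al. (2023) developed factor analysis for such summary statistics when the numbers of individuals $N$, phenotypes $M$ and SNPs $S$ are comparable. They found that the unobserved in-sample correlation between SNPs inflates the variance of estimated loadings by the factor $1+N/S$. It also defeats standard estimates of the number of factors. Their work raises a more basic question: how much of the raw data do the summary statistics retain?

Existing results leave this open. First, the attacks on summary statistics closest to ours need side information. Homer et al. (2008) and Im et al. (2012) require the target's genotypes. A recent study recovers genotypes by linear programming when the effective ratio $M/N$ exceeds about 0.85, but its attacker already holds the individual-level phenotypes (eLife Reviewed Preprint 108844). Second, when both data matrices are unknown, the problem is a matrix factorization with one discrete factor, whose theory covers other regimes. Slawski et al. (2013), building on Odlyzko (1988), prove uniqueness for noiseless data with, in our notation, $M\ge N$. Behr and Munk (2017) allow noise, but fix $N$ and require every genotype pattern to occur. Lastly, the hidden subset sum problem of cryptography is an analogue with $M=1$, but it uses exact arithmetic modulo a large integer (Nguyen and Stern, 1999; Coron and Gini, 2021). None of these treats rounded data with $M<N$ and $S$ proportional to $N$.

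We answer the question in this regime and beyond it. Our main result, Theorem 3.1, shows that if $2N$ SNPs are suitably variable, then
$$12\,(N/M+\log_2N)$$
bits per coefficient determine the entire study. With a larger constant, $(1+\epsilon)N$ SNPs suffice. The theorem permits linkage disequilibrium, population structure and any genetic architecture. We prove lower bounds of the same order, and show that the logarithm disappears if a small fraction of errors is tolerated. It follows that the efficiency loss found by Huang et al. belongs to the estimator and not to the data.

The proof has two main ingredients. The first is that a random genotype matrix with only $(1+\epsilon)N$ columns has a right inverse of polynomial height. Aggarwal and Regev (2016) proved a result of this kind for discrete Gaussian matrices with order $N\log N$ columns. We combine their pigeonhole argument with a dissociativity argument from inverse Littlewood–Offord theory (Tao and Vu, 2009). The second is a count of competing genotype matrices, obtained by the familiar device of reducing modulo a prime (e.g. Ferber et al., 2021). Testing candidates against short integer relations goes back to Nguyen and Stern (1999), and our construction of those relations is that of Kuperberg et al. (2012).

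Section 2 sets out the model. Section 3 gives the reconstruction methods, their guarantees and the lower bounds. Section 4 applies the results to factor analysis, and Section 5 discusses limitations. All proofs are in the Appendix.

## 2 A model for the data

### 2.1 Notation

Write $[n]=\{1,\dots,n\}$, $\mathcal G=\{0,1,2\}$ and $P=I_N-N^{-1}\mathbf 1\mathbf 1^\top$. Rows and columns of $Z$ are $Z_{i*}$ and $Z_{*j}$. We use $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_{\max}$ for the largest absolute entry. The positive constants $\epsilon,\kappa,p_0,f_0$ are fixed, and $c,C$ denote positive constants that may depend on them. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$, uniformly over the distributions allowed.

### 2.2 The unobserved genotypes and phenotypes

Let $X\in\mathcal G^{N\times S}$ hold the genotypes, with columns $x_s$, and let $Y\in\mathbb R^{N\times M}$ hold the phenotypes.

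**Assumption 2.1.** $Y=\Theta+E$, where $E$ is independent of $(X,\Theta)$ and has independent entries with densities bounded by $\kappa$.

The signal $\Theta$ may depend on $X$ in any way. In Huang et al. (2023), it is the sum of a latent factor term and direct genetic effects, and $E$ is Gaussian.

**Assumption 2.2.** For a known $S_0$ with $(1+\epsilon)N\le S_0\le2N$, the first $S_0$ columns of $X$ are adapted to a filtration $(\mathcal F_s)_{s\ge0}$. For $s\le S_0$, given $\mathcal F_{s-1}$, the entries of $x_s$ are independent and take each value in $\mathcal G$ with probability at least $p_0$.

We call these SNPs the *core*, write $X_0$ for their genotypes, and set
$$\theta=S_0/(S_0-N)\in[2,1+1/\epsilon].$$
Conditioning on earlier SNPs allows linkage disequilibrium, and $\mathcal F_0$ may contain ancestry. SNPs outside the core are arbitrary in both number and distribution.

Some results use a simpler model. We call a set of SNPs *standard* if their genotypes $X_{is}\sim\mathrm{Bin}(2,f_s)$ are independent, $f_s\in[f_0,1/2]$, and the $f_s$ average at most $1/2-f_0$. Standard SNPs satisfy the conditions of Assumption 2.2 with $p_0=f_0^2$.

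### 2.3 The released summary statistics

The standardized coefficients and allele counts are
$$\hat B=D^{-1/2}X^\top PY,\qquad D=\operatorname{diag}(x_s^\top Px_s)_{s\in[S]},\qquad \nu=X^\top\mathbf 1,\tag{2.1}$$
where $\hat B_{s*}=0$ if $D_{ss}=0$. A *$b$-bit release* consists of $D$, $\nu$ and any matrix $\tilde B$ with $\|\tilde B-\hat B\|_{\max}\le2^{-b}$. Rounding is the main example, but the errors may be adversarial. Huang et al. also take $D$ as known, and allele frequencies normally accompany summary statistics.

Put $T=X^\top PY$ and $\tilde T=D^{1/2}\tilde B$. Since $D_{ss}\le N$,
$$\|\tilde T-T\|_{\max}\le\delta:=N^{1/2}2^{-b}.\tag{2.2}$$
We write $T_0,\tilde T_0,\nu_0$ for the rows belonging to the core.

### 2.4 Identifiability

Relabeling individuals or shifting a phenotype by a constant leaves (2.1) unchanged. The most one can recover is therefore $(\Pi X,\Pi PY)$ for an unknown permutation matrix $\Pi$. We let $\operatorname{err}(\hat X)$ be the fraction of entries in which $\hat X$ and $\Pi X$ differ, minimized over $\Pi$.

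The discreteness of genotypes is essential. If $X$ could be any real matrix, then $(OX,OY)$ would give the same release for every orthogonal $O$ that fixes $\mathbf 1$.

## 3 A general method to reconstruct the raw data

### 3.1 The reconstruction algorithm

**Algorithm 1.** *Input:* a $b$-bit release. *Output:* $(\hat X,\hat Y)$. Let $h=N^{2\theta+2}$.

1. Find $Z\in\mathcal G^{N\times S_0}$ such that
   - (a) $Z^\top\mathbf 1=\nu_0$;
   - (b) $ZU=kI_N$ for an integer $1\le k\le h$ and an integer matrix $U$ with $\|U\|_{\max}\le h$;
   - (c) $\|\tilde T_0-Z^\top Y'\|_{\max}\le\delta$ for some real matrix $Y'$.
2. Set $\hat Y=k^{-1}U^\top\tilde T_0$.
3. For each $s\in[S]$, let $\hat X_{*s}$ minimize $\|\hat Y^\top x-\tilde T_{s*}\|_{\max}$ over $x\in\mathcal G^N$ with $\mathbf 1^\top x=\nu_s$.

Condition (b) ensures that the kernel of $Z$ is spanned by short integer vectors. If the row space of $Z$ misses $r$ dimensions of the row space of $X_0$, then (c) forces $r$ independent integer combinations of the rows of $Y$ to nearly vanish. This has probability about $2^{-brM}$, and we show that there are only $2^{O(rN)}$ such matrices $Z$. Comparing the exponents explains the term $N/M$ below.

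### 3.2 Theoretical guarantees

**Theorem 3.1.** *Suppose Assumptions 2.1 and 2.2 hold, $M\ge1$ is arbitrary, and*
$$b\ge6\theta\,(N/M+\log_2N).\tag{3.1}$$
*Then w.h.p., for every $b$-bit release, Algorithm 1 returns*
$$\hat X=\Pi X,\qquad\|\hat Y-\Pi PY\|_{\max}\le N^{-4}$$
*for some permutation matrix $\Pi$.*

The same permutation appears in both conclusions, so each participant's genome is linked to that participant's phenotypes. The recovery of $X$ includes every SNP outside the core, such as rare variants.

If a few errors are acceptable, the number of digits need not grow with the study.

**Theorem 3.2.** *Suppose Assumption 2.1 holds, all SNPs are standard, and $(1+\epsilon)N\le S\le N/\epsilon$. For every $\eta>0$ there are a constant $C_\eta$ and an estimator such that, if*
$$b\ge C_\eta(1+N/M),$$
*then w.h.p. $\operatorname{err}(\hat X)\le\eta$ for every $b$-bit release.*

*This remains true if $P$ in (2.1) is replaced by the projection $P_W$ orthogonal to an unobserved covariate matrix $W$. Here $W$ contains the intercept and has $o(N)$ columns, and $E$ is independent of $(X,\Theta,W)$.*

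The covariates may depend on $X$, as genotype principal components do.

### 3.3 Lower bounds

Let $H$ be the average entropy, in bits, of the distributions $\mathrm{Bin}(2,f_s)$, and let $S_*=\min(S,N-\lceil\sqrt N\rceil)$.

**Theorem 3.3.** *Suppose all SNPs are standard and $Y$ has independent $N(0,1)$ entries, independent of $X$. Let $\sqrt N\le S\le N^{1/\epsilon}$ and $M\le N^{1/\epsilon}$. There is a constant $C_1$ with the following properties.*

*(i) Let $\tilde B$ be $\hat B$ rounded to multiples of $2^{-b}$, with $b\ge0$. For each $\gamma>0$ there is an $\eta>0$ such that, if*
$$M\{b(S-S_*)+C_1S\}\le(1-\gamma)HNS,$$
*then every estimator has $\operatorname{err}(\hat X)>\eta$ w.h.p. When $S=S_*$, this also holds for the unrounded $\hat B$.*

*(ii) If $2^{-b}\ge C_1(N^{-1}\log N)^{1/2}$, there is a $b$-bit release from which every estimator has $\operatorname{err}(\hat X)>0$ w.h.p.*

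For $S\ge(1+\epsilon)N$, part (i) requires roughly
$$b\ge\frac{S}{S-N}\left(\frac{HN}{M}-C_1\right).$$
This matches the first term of (3.1) in order, including its dependence on $S/N$. Part (ii) shows that the second term is needed under worst-case errors. The optimal precision for exact reconstruction is thus of order $N/M+\log N$.

If $M/N$ is below a constant and $S\le N-\sqrt N$, part (i) shows that no precision suffices. The threshold at $S/N=1$ is therefore sharp in that range.

### 3.4 Reconstruction in polynomial time

Algorithm 1 is an exhaustive search. With more SNPs and $M\ge N$, the skewness of minor allele counts gives an efficient alternative. It adapts the use of independent component analysis by Coron and Gini (2021) and the random contraction of third moments used in tensor decomposition (e.g. Ma et al., 2016).

Let $\mathcal A$ be the first $n=\lceil N^2\log^3N\rceil$ SNPs and $\mathcal B$ the next $2N$.

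**Algorithm 2.** *Input:* a $b$-bit release. *Output:* $(\hat X,\hat Y)$. Except when computing $\hat Y$, use only the first $N$ phenotypes.

1. Let $V\Lambda V_1^\top$ be the singular value decomposition of $\tilde T_{\mathcal A}$, truncated to rank $N-1$. Set $V_{\mathcal B}=\tilde T_{\mathcal B}V_1\Lambda^{-1}$ and $\hat s^2=\sum_{s\in\mathcal A}D_{ss}/(N-1)$.
2. Repeat the following $N^3$ times. Draw $g\sim N(0,I_{N-1})$ and find the top unit eigenvector $a$ of $V^\top\operatorname{diag}(Vg)V$. Round the two vectors $\nu_{\mathcal B}/N\pm\hat sV_{\mathcal B}a$ entrywise to $\mathcal G$. Keep a result if it is nonzero and within $N^{-9}$ of the column space of $[V_{\mathcal B},\nu_{\mathcal B}]$.
3. Stack the distinct kept vectors as the rows of $\hat X_{\mathcal B}$, and let $\hat Y$ minimize $\|\hat X_{\mathcal B}^\top\hat Y-\tilde T_{\mathcal B}\|_F$.
4. For each $s$, obtain $\hat X_{*s}$ by rounding the minimizer of $\|\hat Y^\top x-\tilde T_{s*}\|$ over real $x$ with $\mathbf 1^\top x=\nu_s$.

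**Theorem 3.4.** *Suppose Assumption 2.1 holds, $M\ge N$, and the SNPs in $\mathcal A\cup\mathcal B$ are standard. There is an absolute constant $C_2$ such that, if $b\ge C_2\log_2N$, then w.h.p. Algorithm 2 returns $\hat X=\Pi X$ and $\|\hat Y-\Pi PY\|_{\max}\le N^{-4}$ for some permutation matrix $\Pi$.*

## 4 Application to factor analysis with summary statistics

Theorem 3.1 reduces inference from summary statistics to inference from raw data.

**Corollary 4.1.** *Consider any family of distributions that satisfy Assumptions 2.1 and 2.2 with common constants. Suppose individuals are exchangeable, $E_{im}\sim N(0,\sigma_m^2)$ with $\sigma_m^2\ge\epsilon$, and $M\le N^2$. Let $\tilde B$ be obtained by rounding, with $b$ satisfying (3.1). Then one randomized function of the release, the same for the whole family, has total variation distance $o(1)$ from $(X,PY)$, uniformly over the family. The two experiments are therefore asymptotically equivalent in the sense of Le Cam.*

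Every limit law, test and bounded risk available from $(X,PY)$ is thus available from the release. This bears on three points in Huang et al. (2023).

First, the in-sample correlation matrix of the SNPs, which they treat as unobservable, is recovered exactly.

Second, their estimated loadings have variance $(N^{-1}+S^{-1})\sigma_m^2$. For pervasive factors, principal components of the raw data attain $N^{-1}\sigma_m^2$ under the conditions of Bai (2003). The summary statistics therefore attain it too.

Lastly, they leave open the consistent estimation of the number of factors. Corollary 4.1 transfers any consistent raw-data estimator. For example, take a fixed number of standard normal factors with loadings $L$, no genetic effects, $\sigma_m^2=1$ and $M/N\to\gamma_M$. The number of factors is then consistently estimable whenever the eigenvalues of $L^\top L$ have limits above $\gamma_M^{1/2}$ (Baik and Silverstein, 2006). This is the raw-data spectral threshold, and it does not involve $S$.

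## 5 Conclusion

Once a study has more variable SNPs than participants, order $N/M+\log N$ bits per coefficient carry all of its individual-level data. Beyond this point, a release loses no statistical information, and any protection it offers is computational. That protection also fails when $M\ge N$ and there are roughly $N^2$ independent SNPs.

Our results are asymptotic and our constants are not sharp. For the metabolite study analyzed by Huang et al., with $N=6{,}136$, $M=765$ and $S=70{,}140$, condition (3.1) asks for about 250 bits. The leading term of the lower bound is under 14 bits. We therefore do not claim that any particular public release can be inverted. We also assume integer genotypes and complete phenotypes. The sharp constant remains open, as does the existence of an efficient algorithm when $M<N$ or $S$ is proportional to $N$.

## References

Aggarwal, D. and Regev, O. (2016). A note on discrete Gaussian combinations of lattice vectors. *Chicago J. Theoret. Comput. Sci.*, Article 7.

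Bai, J. (2003). Inferential theory for factor models of large dimensions. *Econometrica* 71.

Baik, J. and Silverstein, J. W. (2006). Eigenvalues of large sample covariance matrices of spiked population models. *J. Multivariate Anal.* 97.

Behr, M. and Munk, A. (2017). Minimax estimation in linear models with unknown design over finite alphabets. arXiv:1711.04145.

Bloemendal, A., Erdős, L., Knowles, A., Yau, H.-T. and Yin, J. (2014). Isotropic local laws for sample covariance and generalized Wigner matrices. *Electron. J. Probab.* 19.

Coron, J.-S. and Gini, A. (2021). Provably solving the hidden subset sum problem via statistical learning. *Math. Cryptology* 1(2).

eLife Reviewed Preprint 108844. Genomic privacy risks in GWAS summary statistics.

Ferber, A., Jain, V., Luh, K. and Samotij, W. (2021). On the counting problem in inverse Littlewood–Offord theory. *J. London Math. Soc.* 103.

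Homer, N. et al. (2008). Resolving individuals contributing trace amounts of DNA to highly complex mixtures using high-density SNP genotyping microarrays. *PLoS Genet.* 4.

Huang, W., Hector, E. C., Cape, J. and McKennan, C. (2023). A statistical framework for GWAS of high dimensional phenotypes using summary statistics, with application to metabolite GWAS. arXiv:2303.10221.

Im, H. K., Gamazon, E. R., Nicolae, D. L. and Cox, N. J. (2012). On sharing quantitative trait GWAS results in an era of multiple-omics data and the limits of genomic privacy. *Am. J. Hum. Genet.* 90.

Kuperberg, G., Lovett, S. and Peled, R. (2012). Probabilistic existence of rigid combinatorial structures. *STOC*.

Ma, T., Shi, J. and Steurer, D. (2016). Polynomial-time tensor decompositions with sum-of-squares. *FOCS*.

Nguyen, P. and Stern, J. (1999). The hardness of the hidden subset sum problem and its cryptographic implications. *CRYPTO*.

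Odlyzko, A. M. (1988). On subspaces spanned by random selections of ±1 vectors. *J. Combin. Theory A* 47.

Rudelson, M. and Vershynin, R. (2008). The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* 218.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* 18.

Slawski, M., Hein, M. and Lutsik, P. (2013). Matrix factorization with binary components. *NIPS*.

Tao, T. and Vu, V. (2009). Inverse Littlewood–Offord theorems and the condition number of random discrete matrices. *Ann. of Math.* 169.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

---

# Appendix

Throughout, $N$ is sufficiently large. Sections A1–A3 use only elementary probability. The later sections also use the following facts.

**(F1)** (Rudelson and Vershynin, 2013.) Let $\xi$ have i.i.d. centered entries bounded by 2, with variance $v\ge f_0$. If $Q$ is an orthogonal projection of rank $d$, then $\mathbb P(\|Q\xi\|^2\le vd/2)\le2e^{-cd}$.

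**(F2)** (Bloemendal et al., 2014, Theorem 2.10.) Let an $N\times S$ matrix have independent, centered, uniformly bounded entries of variance one, with $1+\epsilon\le S/N\le1/\epsilon$. Its extreme singular values are $\sqrt S\pm\sqrt N+o_P(\sqrt N)$.

**(F3)** (Tropp, 2012.) Consider matrices whose dimensions are polynomial in $N$. Each of the following bounds holds with probability at least $1-N^{-10}$.

- If the $A_j$ are independent and centered, $\|A_j\|\le L$, and both $\sum\mathbb EA_jA_j^\top$ and $\sum\mathbb EA_j^\top A_j$ have norm at most $v$, then $\|\sum A_j\|\le C(\sqrt{v\log N}+L\log N)$.
- If the $A_j$ are fixed and symmetric and the $\zeta_j$ are independent standard normals, then $\|\sum\zeta_jA_j\|\le C(\|\sum A_j^2\|\log N)^{1/2}$.

## A1 A right inverse of polynomial height

**Lemma A1.** *Under Assumption 2.2, $X_0$ satisfies condition (b) of Algorithm 1 w.h.p.*

*Proof.* Put $q=\lceil N^{2\theta-1}\rceil$ and $n_1=N+\lceil(S_0-N)/2\rceil$. Let $\Gamma_j(t)$ be the set of sums $\sum_{s\le j}u_sx_s$ with integer coefficients $|u_s|\le t$.

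*Step 1: a short relation.* Let $\Sigma_j$ be the set of such sums with $0\le u_s<q$. Then $|\Sigma_j|\le(4Nq)^N$. If $kx_j\notin\Gamma_{j-1}(q)$ for all $1\le k<q$, then $|\Sigma_j|=q|\Sigma_{j-1}|$. If this held for all $j\le n_1$, we would have
$$q\le(4N)^{N/(n_1-N)}\le(4N)^{2\theta-2},$$
which is false. Hence $kx_j\in\Gamma_{j-1}(q)$ for some $j\le n_1$ and $1\le k<q$.

*Step 2: reduction to few coordinates.* Call $I\subset[N]$ *dissociated* for a pair $(j,k)$ if no nonzero $d\in\{-1,0,1\}^N$ supported on $I$ has $kd\in\Gamma_{j-1}(2q)$. This property is $\mathcal F_{j-1}$-measurable.

Given $\mathcal F_{j-1}$, each entry of $x_j$ is a mixture that, with probability $2p_0$, is a fair coin on $\{0,1\}$. Let $I$ be dissociated. Condition on which coordinates in $I$ are coins, and on the values of all other coordinates. At most one outcome of the coins puts $kx_j$ in $\Gamma_{j-1}(q)$. Averaging gives
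$$\mathbb P\{kx_j\in\Gamma_{j-1}(q)\mid\mathcal F_{j-1}\}\le(1-p_0)^{|I|}.$$
There are at most $2Nq$ pairs $(j,k)$. By a union bound, w.h.p. the first pair supplied by Step 1 has only dissociated sets of size below $\sqrt N$.

Fix this pair and a maximal dissociated set $I$, possibly empty. For $i\notin I$, maximality gives $\psi_i\in\{-1,0,1\}^N$, supported on $I$, with $k(e_i-\psi_i)\in\Gamma_{n_1}(2q)$. Set $\psi_i=e_i$ for $i\in I$. The linear map $\psi:e_i\mapsto\psi_i$ satisfies
$$k(z-\psi z)\in\Gamma_{n_1}(2q\|z\|_1)\qquad\text{for all }z\in\mathbb Z^N.\tag{A1}$$
All these objects can be chosen $\mathcal F_{n_1}$-measurably.

*Step 3: the remaining coordinates.* For $n_1<s\le S_0$, put $w_s=\psi x_s$. Let $\Gamma'_s(t)$ be the set of integer combinations of $w_{n_1+1},\dots,w_s$ with coefficients bounded by $t$. The $w_s$ are supported on $I$, have entries bounded by $2N$, and number at most $N/2$. They therefore have at most $(2N^2+1)^{\sqrt N}$ distinct subset sums. The number of subset sums doubles whenever $w_s\notin\Gamma'_{s-1}(1)$, so this happens only $O(\sqrt N\log N)$ times.

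Suppose $e_i\notin\Gamma'_{s-1}(2)$ for some $i\in I$, and fix the entries of $x_s$ other than $X_{is}$. The values $X_{is}=0$ and $X_{is}=1$ give vectors $w_s$ that differ by $e_i$, so they cannot both lie in $\Gamma'_{s-1}(1)$. A doubling thus occurs with conditional probability at least $p_0$. Since $S_0-n_1\ge cN$, Azuma's inequality shows that w.h.p. $e_i\in\Gamma'_{S_0}(2)$ for all $i\in I$.

For $i\in I$ we now have $e_i=\psi z$, where $z=\sum_{s>n_1}u_sx_s$ with $|u_s|\le2$. As $\|z\|_1\le2N^2$, (A1) gives
$$ke_i=kz-k(z-\psi z)\in\Gamma_{S_0}(4N^2q).$$
For every $i\in[N]$, it follows that $ke_i=k(e_i-\psi_i)+k\psi_i\in\Gamma_{S_0}(6N^{5/2}q)$. Both $k$ and $6N^{5/2}q$ are at most $h$. ∎

Whenever $Z$ satisfies (b), the integer vectors
$$u_s=ke_s-UZ_{*s},\quad s\in[S_0],\qquad\text{with }\|u_s\|_1\le5N^2h,\tag{A2}$$
span $\ker Z$. Indeed, $Zu_s=0$, and $\sum_sy_su_s=ky$ for every $y\in\ker Z$.

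## A2 Counting competing genotype matrices

**Lemma A2.** *Under Assumption 2.2, the following hold w.h.p.*

*(i) The only vectors of $\mathcal G^{S_0}$ in the row space of $X_0$ are zero and the rows of $X_0$.*

*(ii) For each $r\ge1$, up to row permutations, at most $3\cdot2^{5.2\theta Nr}$ matrices $Z\in\mathcal G^{N\times S_0}$ of rank $N$ have $\operatorname{rank}\binom{X_0}{Z}=N+r$.*

*Proof.* Let $p$ be the least prime at least $5.2^\theta$, so that $29\le p\le2\cdot5.2^\theta$. Put $\mathcal D=\{-2,\dots,2\}$ and $\mathcal R=\{0,\pm e_i,e_i-e_j:i,j\in[N]\}$. We first show that w.h.p., for all $a\in\mathbb F_p^N$,
$$X_0^\top a\in\mathcal D^{S_0}\pmod p\quad\Longrightarrow\quad a\in\mathcal R.\tag{A3}$$

Given $\mathcal F_{s-1}$, every nontrivial Fourier coefficient of $X_{is}$ modulo $p$ has modulus at most $\rho=1-2p_0\{1-\cos(\pi/p)\}<1$. If $a$ has $w$ nonzero entries, Fourier inversion gives
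$$\mathbb P(a^\top x_s\in\mathcal D\mid\mathcal F_{s-1})\le5/p+5\rho^w.$$
Choose a constant $L$ for which this is at most $5.1/p$ when $w\ge L$. Since $p^{S_0-N}\ge5.2^{S_0}$, the vectors with $w\ge L$ contribute at most $p^N(5.1/p)^{S_0}\le(5.1/5.2)^{S_0}$ to the failure probability.

If $a\notin\mathcal R$, then either some $a_i\notin\{0,\pm1\}$, or $a_i=a_j=\pm1$ for some $i\ne j$. One of $x=e_i$, $2e_i$ or $2e_i+2e_j$ then has $a^\top x\notin\mathcal D$. When $w<L$, the column $x_s$ agrees with this $x$ on the support of $a$ with conditional probability at least $p_0^L$. These vectors contribute at most $(Np)^L(1-p_0^L)^{S_0}$. This proves (A3).

If $X_0^\top a=0$ modulo $p$, then both $a$ and $2a$ lie in $\mathcal R$, so $a=0$. The row space $\mathcal C$ of $X_0$ over $\mathbb F_p$ therefore has dimension $N$.

Next, each coset of $\mathcal C$ contains at most $N+1$ points of $\mathcal G^{S_0}$. To see this, fix one such point $v$ and write the others as $v+X_0^\top a$. By (A3), these vectors $a$ and their pairwise differences lie in $\mathcal R$ modulo $p$. Representing the $a$ with entries in $\{-1,0,1\}$, the same holds over $\mathbb Z$. The positive definite form $\|a\|^2+(\mathbf 1^\top a)^2$ equals 2 on $\mathcal R\setminus\{0\}$. The vectors $a$, including $0$, are thus equidistant in an $N$-dimensional Euclidean space, so there are at most $N+1$ of them.

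Reduction modulo $p$ cannot increase rank. Hence a vector of $\mathcal G^{S_0}$ in the real row space of $X_0$ lies in $\mathcal C$. But $\mathcal C$ already contains zero and the $N$ rows of $X_0$, which proves (i).

For (ii), the rows of $Z$ lie in the span over $\mathbb F_p$ of $\mathcal C$ and some $r$ vectors of $\mathcal G^{S_0}$. There are at most $3^{rS_0}$ choices of these vectors. Each such span consists of at most $p^r$ cosets of $\mathcal C$. The rows of $Z$ are distinct, so the count is at most
$$3^{rS_0}\binom{(N+1)p^r}{N}\le e\,3^{2Nr}(ep^r)^N\le3\cdot2^{(5.62+2.38\theta)Nr}.$$
Since $\theta\ge2$, this proves (ii). ∎

## A3 Proofs of Theorem 3.1 and Corollary 4.1

*Proof of Theorem 3.1.* Condition on $(X,\Theta)$, and assume the conclusions of Lemmas A1 and A2. Put $t=10N^2h\delta$. By (3.1) and $\theta\ge2$,
$$2\kappa t=20\kappa N^{2\theta+4.5}2^{-b}\le2^{-6\theta N/M}.$$
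Let $A$ be a fixed $r\times N$ integer matrix of rank $r$. It has an $r\times r$ minor of modulus at least one. Conditioning on the coordinates of $Y_{*m}$ outside that minor shows that $AY_{*m}$ has density at most $\kappa^r$. The columns of $Y$ are conditionally independent, so
$$\mathbb P(\|AY\|_{\max}\le t\mid X,\Theta)\le(2\kappa t)^{rM}\le2^{-6\theta Nr}.\tag{A4}$$

*Step 1 of the algorithm.* The matrix $X_0$ satisfies (a)–(c), so a solution exists. Let $Z$ satisfy (a) and (b), and put
$$r=\operatorname{rank}\binom{X_0}{Z}-N=\dim X_0(\ker Z).$$
If $r\ge1$, choose $r$ of the vectors $u_s$ in (A2) with independent images $X_0u_s$. Let these images be the rows of $A$, which depends only on $X_0$ and $Z$.

By (a), $\mathbf 1^\top X_0u_s=\mathbf 1^\top Zu_s=0$, and hence $u_s^\top T_0=(X_0u_s)^\top Y$. If $Z$ also satisfies (c) for some release, then (2.2) and $Zu_s=0$ give $\|u_s^\top T_0\|_{\max}\le2\delta\|u_s\|_1\le t$. Thus $\|AY\|_{\max}\le t$.

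Conditions (a)–(c) are invariant under row permutations. By (A4) and Lemma A2(ii), the probability that some solution has $r\ge1$ is at most
$$\sum_{r\ge1}3\cdot2^{-0.8\theta Nr}=o(1).$$
A solution with $r=0$ has $N$ independent rows in the row space of $X_0$. By Lemma A2(i), it equals $\Pi X_0$ for some $\Pi$.

*Step 2.* We have $k^{-1}U^\top T_0=\Pi PY$. Therefore $\|\hat Y-\Pi PY\|_{\max}\le2Nh\delta\le N^{-4}$.

*Step 3.* For every $x\in\mathcal G^N$, we have $\|(\hat Y-\Pi PY)^\top x\|_{\max}\le4N^2h\delta$. The objective at $\Pi x_s$ is thus at most $5N^2h\delta$. For any minimizer $x$, the vector $d=\Pi^\top x-x_s\in\mathcal D^N$ satisfies $\mathbf 1^\top d=0$ and $\|d^\top Y\|_{\max}\le t$. By (A4), the probability that any nonzero $d\in\mathcal D^N$ satisfies this bound is at most $5^N2^{-6\theta N}=o(1)$. Hence w.h.p. all SNPs are recovered simultaneously. ∎

*Proof of Corollary 4.1.* Let $\rho=(NM)^{-1/2}$. Independently of the data, draw a standard normal matrix $G$ and a uniform permutation $\Pi_1$. Return $(\Pi_1\hat X,\Pi_1P(\hat Y+\rho G))$.

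On the event of Theorem 3.1, replace $(\hat X,\hat Y)$ by $(\Pi X,\Pi PY)$. This changes the conditional law of the output by at most $\|\hat Y-\Pi PY\|_F/\rho\le NM\cdot N^{-4}\le N^{-1}$ in total variation.

The permutation $\Pi_1\Pi$ is uniform and independent of the data. By exchangeability, the modified output has the law of $(X,P(Y+\rho G))$. Given $(X,\Theta)$, the Kullback–Leibler divergence of $Y+\rho G$ from $Y$ is at most $NM\rho^4/(4\epsilon^2)=o(1)$. Pinsker's inequality proves the first claim. Conversely, the release is a function of $(X,PY)$. ∎

## A4 Proof of Theorem 3.2

Let $\mu_s=2f_s$, $\xi_s=x_s-\mu_s\mathbf 1$ and $\Xi=[\xi_1,\dots,\xi_S]$. Apply (F2) after rescaling columns. W.h.p. the singular values of $\Xi$ lie in $[c_0\sqrt N,C_0\sqrt N]$ for constants $c_0,C_0>0$, and we work on this event. The $N-1$ nonzero singular values of $Z=PX=P\Xi$ lie in the same interval.

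The next lemma uses the division into sparse and spread vectors of Rudelson and Vershynin (2008).

**Lemma A3.** *Fix $R,\eta'>0$. For every sufficiently small fixed $\tau>0$, the following holds w.h.p. Every $a$ with $\|a\|\le R$ and $\operatorname{dist}(\mu+\Xi^\top a,\mathcal G^S)\le\tau\sqrt N$ is within $\eta'$ of some $e_i$.*

*Proof.* Write $a=a'+a''$, where $a'$ contains the entries larger than $\tau$ in modulus. There are at most $R^2/\tau^2$ such entries. Let $\omega_s(a)=\operatorname{dist}(\mu_s+a^\top\xi_s,\mathcal G)$. The constants $C$ below do not depend on $\tau$.

*Step 1: $a''$ is small.* For $\ell\ge\tau$, the set of $a$ with $\|a\|\le R$ and $\ell<\|a''\|\le2\ell$ contains a $\tau$-net of size $N^{O_\tau(1)}(C\ell/\tau)^N$. For a point $a$ of this net, the Berry–Esseen theorem applied to $a''$ gives $\mathbb P\{\omega_s(a)\le u\}\le C(u+\tau)/\ell$. Hence $\mathbb E\exp\{-\omega_s(a)^2/\tau^2\}\le C\tau/\ell$. By independence and Markov's inequality,
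$$\mathbb P\Big\{\sum_s\omega_s(a)^2\le(1+C_0)^2\tau^2N\Big\}\le(C\tau/\ell)^S.$$
Any $a$ in the set that satisfies the hypothesis of the lemma forces this event at a net point. The union bound over the net is $N^{O_\tau(1)}C^S(\tau/\ell)^{S-N}$. It tends to zero for $\ell\ge A\tau$, where $A$ is a large constant independent of $\tau$. Summing over dyadic $\ell\le R$ shows that w.h.p. $\|a''\|\le A\tau$ for every $a$ satisfying the hypothesis.

*Step 2: passing to expectations.* The possible vectors $a'$ have a $\tau$-net of polynomial size. The net point $a^*$ nearest to $a'$ satisfies $\|a-a^*\|\le(A+1)\tau$ and $\sum_s\omega_s(a^*)^2\le C\tau^2N$. Hoeffding's inequality, applied over the net, gives w.h.p.
$$\sum_s\mathbb E\min\{1,\omega_s(a^*)^2\}\le C\tau^2N,$$
where the expectation treats $a^*$ as fixed. At least a fraction $f_0$ of the SNPs have $f_s\le1/2-f_0/2$. For one of these, $\mathbb E\min\{1,\omega_s(a^*)^2\}\le C\tau^2$.

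*Step 3: compactness.* It remains to show that the last inequality forces $a^*$ within $\eta'/2$ of a coordinate vector when $\tau$ is small. Suppose not, and take counterexamples with $\tau\to0$. Sort their coordinates by decreasing modulus. Along a subsequence, the coordinates converge to $\alpha_1,\alpha_2,\dots$, the norms converge, and $f_s\to f\in(0,1/2)$.

By Lindeberg's theorem, $\mu_s+a^{*\top}\xi_s$ converges in law to
$$2f+\sum_j\alpha_j\chi_j+\lambda g.$$
Here the $\chi_j$ are independent centered $\mathrm{Bin}(2,f)$ variables, $g$ is an independent standard normal, and $\lambda^2=2f(1-f)(\lim\|a^*\|^2-\sum\alpha_j^2)$.

This limit is supported on $\mathcal G$. Hence $\lambda=0$ and only $\alpha_1$ can be nonzero, since two nonzero terms give at least five support points. It follows that $\alpha_1\in\{0,\pm1\}$. Because $0<2f<1$, both $0$ and $-1$ are impossible. So the sorted vectors converge in norm to $e_1$, a contradiction. ∎

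*Proof of Theorem 3.2.* The case without covariates is $W=\mathbf 1$. In general, $T=Z^\top P_WY$ and (2.2) still holds. The estimator returns any $X'\in\mathcal G^{N\times S}$ with the following properties:

- $X'^\top\mathbf 1=\nu$;
- $Z'=PX'$ has $N-1$ singular values in $[c_0\sqrt N,C_0\sqrt N]$;
- $\|\tilde T-Z'^\top Y'\|_{\max}\le\delta$ for some $Y'$.

The true $X$ qualifies. Let $Q$ and $Q'$ project onto the row spaces of $Z$ and $Z'$. Fix $\rho>0$. In the next two paragraphs, $C$ may depend on $\rho$.

Condition on $(X,\Theta,W)$, and consider a fixed $X'$ with the first two properties and $\|(I-Q')Q\|_F^2>\rho N$. At least $\rho N/2$ singular values of $(I-Q')Q$ are at least $\sqrt{\rho/2}$. Since $I-P_W$ has rank $o(N)$, the matrix $(I-Q')Z^\top P_W$ has $r=\lceil\rho N/4\rceil$ singular values of size at least $c_0\sqrt{\rho N/2}$. Let $O\in\mathbb R^{N\times r}$ hold the corresponding right singular vectors.

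The third property implies $\|(I-Q')T\|_F\le2\delta\sqrt{SM}$, and hence $\|O^\top Y\|_F\le C2^{-b}\sqrt{rM}$. By the Cauchy–Binet formula, $O$ has an $r\times r$ minor of modulus at least $2^{-N/2}$. Each $O^\top Y_{*m}$ therefore has density at most $\kappa^r2^{N/2}\le C^r$. Bounding the volume of the ball shows that the event has probability at most $(C2^{-b})^{rM}$. There are at most $3^{NS}$ candidates. If $b\ge C(1+N/M)$, then w.h.p. every output satisfies $\|(I-Q')Q\|_F^2\le\rho N$.

Now take $R=1+C_0/c_0$, choose $\eta'$ small, and take a small $\tau$ allowed by Lemma A3. The two projections have equal rank, so $\|Q'(I-Q)\|_F=\|(I-Q')Q\|_F$. Hence $\|Z'(I-Q)\|_F^2\le C_0^2\rho N^2$. All but $C_0^2\rho N/\tau^2$ rows of $Z'$ are thus within $\tau\sqrt N$ of their projections onto the row space of $Z$.

Such a projection equals $\Xi^\top a_0$ with $a_0\perp\mathbf 1$ and $\|a_0\|\le C_0/c_0$. Also $X'_{i*}=Z'_{i*}+\mu+\Xi^\top\mathbf 1/N$. Lemma A3, applied to $a=a_0+\mathbf 1/N$, gives an index $j$ with
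$$\|X'_{i*}-X_{j*}\|\le(\tau+C_0\eta')\sqrt N.$$
Distinct rows of $X'$ are at least $c_0\sqrt{2N}$ apart, so the map $i\mapsto j$ is injective. Extending it to a permutation yields
$$\operatorname{err}(X')\le(\tau+C_0\eta')^2+C_0^2\rho/\tau^2.$$
Choosing $\eta'$, then $\tau$, then $\rho$ small makes this at most $\eta$. ∎

## A5 Proof of Theorem 3.3

By averaging, it suffices to consider deterministic estimators.

*Part (i).* Given $X$, the columns of $\hat B$ are independent $N(0,R)$ vectors, where $R$ is the in-sample correlation matrix. Let $R_*$ be its leading $S_*\times S_*$ block. Three bounds hold w.h.p.

First, by Hoeffding's inequality, the probability mass of the observed $X$ is at most $2^{-NS(H-o(1))}$.

Second, $\det R_*\ge(f_0/2e)^{S_*}$. Indeed, by (F1), the squared distance from $x_j$ to the span of $\mathbf 1,x_1,\dots,x_{j-1}$ is at least $f_0(N-j)/2$ for all $j\le S_*$. We also have $D_{jj}\le N$ and $\prod_{j\le S_*}(1-j/N)\ge e^{-S_*}$. Call $X$ *typical* if these first two bounds hold.

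Third, $\|\hat B\|_F^2\le2SM$. Given $X$, this quantity has mean at most $SM$ and variance $2M\operatorname{tr}R^2$. Exchangeability of individuals gives $\mathbb ER_{st}^2\le1/(N-1)$ for $s\ne t$, so Chebyshev's inequality applies.

Under the third bound, a volume comparison leaves at most $(10\cdot2^b)^{SM}$ values of $\tilde B$. There are at most $(N+1)^{2S}$ values of $(D,\nu)$. For typical $X$, the normal density of the first $S_*$ rows shows that any one release has conditional probability at most
$$2^{-bS_*M}(2e/f_0)^{S_*M/2}.$$
For each release, at most $N!\,2^{NS\phi(\eta)}$ matrices are within error $\eta$ of the estimator's output, where $\phi(\eta)\to0$ as $\eta\to0$. Multiplying these bounds gives
$$\mathbb P\{\operatorname{err}(\hat X)\le\eta\}\le o(1)+2^{M\{b(S-S_*)+C_1S\}-NS\{H-\phi(\eta)-o(1)\}}.$$
This tends to zero when $\phi(\eta)<\gamma H/2$. If $S=S_*$ and there is no rounding, replace the sum over $\tilde B$ by an integral over a ball of volume at most $10^{SM}$.

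*Part (ii).* Replace rows 1 and 2 of $X$ by their average in the product $X^\top PY$. This changes $\hat B_{sm}$ by at most $|Y_{1m}-Y_{2m}|/D_{ss}^{1/2}$. On a high probability event depending only on $(D,Y)$, these bounds are all at most $C_1(N^{-1}\log N)^{1/2}$. Release the modified matrix on that event, and $\hat B$ otherwise.

Swapping $X_{1s}$ and $X_{2s}$ at any set of SNPs preserves both the law of the data and the modified release. W.h.p. these two entries differ at $cS$ or more SNPs. There are then at least $2^{cS}$ equally likely genotype matrices with the same release. At most two of them are row permutations of the estimator's output. ∎

## A6 Proof of Theorem 3.4

Call a quantity *negligible* if its norm is at most $N^C2^{-b}$ for an absolute constant $C$. For large $C_2$, all negligible quantities below are smaller than any required power of $N$.

Let $Y$ denote the first $N$ phenotypes. Given $(X,\Theta)$ and the other columns, a column of $Y$ lies within $N^{-2}$ of their span with probability at most $2\kappa N^{-3/2}$. So w.h.p. the least singular value of $Y$ is at least $N^{-5/2}$. Lemmas A1 and A2 apply to $X_{\mathcal B}$, with $\theta=2$ and $h=N^6$.

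*Step 1: moments.* Let $\xi_s$ be as in Section A4. Let $m_2$ and $m_3$ be the averages over $\mathcal A$ of $\mathbb E\xi_{1s}^2=2f_s(1-f_s)$ and $\mathbb E\xi_{1s}^3=2f_s(1-f_s)(1-2f_s)$. Both are bounded away from zero. Put
$$\Sigma=\frac1{nm_2}\sum_{s\in\mathcal A}P\xi_s\xi_s^\top P,\qquad\mathcal E(y)=\frac1n\sum_{s\in\mathcal A}(y^\top\xi_s)\xi_s\xi_s^\top-m_3\operatorname{diag}(y).$$
Let $\Omega$ be the pseudo-inverse of $\Sigma^{1/2}$. By (F3), w.h.p.
$$\|\Omega-P\|\le\frac{C}{\sqrt N\log N},\qquad\big\|[\mathcal E(e_1),\dots,\mathcal E(e_N)]\big\|\le\frac C{\log N}.\tag{A5}$$
For the first bound, apply (F3) to $\Sigma-P$ with $L=v=CN/n$. For the second, apply it to the centered versions of $n^{-1}\xi_s(\xi_s\otimes\xi_s)^\top$, with $L=CN^{3/2}/n$ and $v=CN^2/n$. This value of $v$ follows from $\|\xi_s\|^2\le4N$ and $\mathbb E(\xi_s^\top G\xi_s)^2\le CN\|G\|_F^2$ for all matrices $G$.

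*Step 2: removing the phenotypes.* The matrix $T_{\mathcal A}$ has rank $N-1$, and (A5) shows that its nonzero singular values are at least $N^{-5/2}$. Hence $\|\Lambda^{-1}\|\le N^3$. Put $J=PYV_1\Lambda^{-1}$. Up to negligible errors, $V=X_{\mathcal A}^\top J$ and $V_{\mathcal B}=X_{\mathcal B}^\top J$.

Since $V^\top V=I$, the matrix $nm_2J^\top\Sigma J$ is negligibly far from $I$. By polar decomposition, $J=(nm_2)^{-1/2}\Omega O$ up to a negligible error, where $O$ is an isometry from $\mathbb R^{N-1}$ onto $\mathbf 1^\perp$.

Given the data, $Og\sim N(0,P)$. We may thus write $Og=P\zeta$, with $\zeta\sim N(0,I_N)$ independent of the data. Up to a negligible error, the matrix in step 2 of the algorithm is $n(nm_2)^{-3/2}O^\top KO$, where
$$K=\Omega\{m_3\operatorname{diag}(\Omega\zeta)+\mathcal E(\Omega\zeta)\}\Omega.$$
The matrix $K$ depends only on $X_{\mathcal A}$ and $\zeta$.

*Step 3: every row is found.* By (A5), $\|\sum_j\mathcal E(\Omega e_j)^2\|\le C/\log^2N$. Using (F3) and normal tail bounds, with probability $1-O(N^{-10})$ over $\zeta$ we have $\|\zeta\|\le2\sqrt N$ and
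$$\|K-m_3P\operatorname{diag}(\zeta)P\|\le C/\sqrt{\log N}.$$
Say that a trial *hits* $i$ if, in addition, $\zeta_i\ge2\sqrt{\log N}$ and $\zeta_j\le1.5\sqrt{\log N}$ for all $j\ne i$. This has probability at least $N^{-5/2}$, so w.h.p. every $i$ is hit in the $N^3$ trials.

Suppose a trial hits $i$. The identity $P\operatorname{diag}(\zeta)Pe_i=\zeta_iPe_i-P\zeta/N$ gives
$$\|(K-m_3\zeta_iI)Pe_i\|\le C/\sqrt{\log N}.$$
By interlacing, all eigenvalues of $K$ except the largest are at most $1.5m_3\sqrt{\log N}+o(1)$. The top eigenvalue is therefore separated from the others by $c\sqrt{\log N}$. Its unit eigenvector $\alpha$, suitably signed, satisfies $\|\Omega\alpha-Pe_i\|\le C/\log N$.

The vector $\Omega\alpha\perp\mathbf 1$ is independent of $X_{\mathcal B}$. By Hoeffding's inequality, w.h.p. $|x_s^\top(\Omega\alpha-Pe_i)|\le1/8$ for all $s\in\mathcal B$ and all hitting trials. The eigenvalue gap implies that $\pm a$ is negligibly far from $O^\top\alpha$. Moreover, $\hat s^2=nm_2\{1+o(1)\}$ and $x_s^\top Pe_i+\nu_s/N=X_{is}$. One of the two rounded vectors thus equals row $i$ of $X_{\mathcal B}$.

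*Step 4: nothing else is kept.* Up to a negligible error, $[V_{\mathcal B},\nu_{\mathcal B}]=X_{\mathcal B}^\top[J,\mathbf 1]$. The singular values of both factors lie between $N^{-C}$ and $N^C$, by Lemma A1 and Step 2. The projection used in the test is therefore negligibly far from the projection onto the row space of $X_{\mathcal B}$.

An integer vector outside this row space has a nonzero integer inner product with some $u_s$ in (A2). Its distance from the row space is thus at least $N^{-8}/5$, and it is rejected. By Lemma A2(i), the kept vectors are exactly the rows of $X_{\mathcal B}$.

*Step 5: the remaining data.* We now have $\hat X_{\mathcal B}=\Pi X_{\mathcal B}$. Least squares therefore recovers each of the $M$ centered phenotypes, permuted by $\Pi$, with negligible error.

In step 4 of the algorithm, the residual at $\Pi x_s$ is negligible, and so is the residual at the minimizer $x$. Their difference $d=x-\Pi x_s$ is orthogonal to $\mathbf 1$, so $\|\hat Y^\top d\|\ge N^{-5/2}\|d\|/2$. Hence $d$ is negligible, and rounding returns $\Pi x_s$ for every $s$. ∎
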